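\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{The biranks of extreme qubit--qudit PPT states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that an extreme point of the set of states on $\C^2\otimes\C^n$ with positive partial transpose (PPT) satisfies $p^2+q^2\le 4n^2+1$, where $p$ and $q$ are the ranks of the state and of its partial transpose \cite{LMO}. In this paper we determine all the pairs $(p,q)$ that occur. For every $n\ge4$, an extreme state of full local rank exists precisely when this inequality holds and $p,q>n$. Moreover, for each such pair, almost every PPT state with no product vector in its kernel is extreme. This establishes for all qubit--qudit systems a pattern which had been observed numerically in low dimensions.
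\end{abstract}

\tableofcontents

\section{Introduction}

Quantum states with positive partial transpose have been central to entanglement theory ever since Peres noticed that every separable state has this property \cite{Peres}. On $\C^2\otimes\C^n$ the converse holds for $n\le3$ and fails for $n\ge4$ \cite{Wor,HHH96,H97}. The entangled PPT states are of particular interest because their entanglement cannot be distilled \cite{HHH98}.

The PPT states form a convex set, and describing its extreme points is an old problem. Apart from the pure product states, all the extreme points are entangled, so they account for the entire difference between PPT and separability. The basic invariant of a PPT state $\rho$ is its birank $(p,q)$, the pair formed by the ranks of $\rho$ and of its partial transpose. Even the list of biranks of extreme states has been known only in a few small systems.

Two restrictions are known for an extreme state on $\C^2\otimes\C^n$, $n\ge2$, which does not fit into a smaller system. Kraus--Cirac--Karnas--Lewenstein showed that $p,q>n$ \cite{KCKL}, and Leinaas--Myrheim--Ovrum showed that $p^2+q^2\le4n^2+1$ \cite{LMO}. The numerical searches of \cite{LMO} produced extreme states close to the second bound for $n=4,5,6$. Leinaas--Myrheim--Sollid \cite{LMS} then sampled states of prescribed birank in several small systems, including $n=4,5$, and observed that between the lower and upper bounds the states they found were extreme. On the rigorous side, extreme states for $n=4$ were constructed in \cite{AGKL}, and extreme states of low rank were studied in all dimensions in \cite{CD2}. Chen--\DJ{}okovi\'c \cite{CD1} constructed entangled PPT states of every birank with $n<p,q\le2n$, but entanglement is a much weaker property than extremality. As far as we know, it has not been proved that the upper bound can be reached for general $n$.

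In this article we show that the two restrictions are the only ones. Our main result is that, \emph{for every $n\ge4$, there is an extreme PPT state on $\C^2\otimes\C^n$ with full local rank and birank $(p,q)$ if and only if}
\begin{equation}\label{main}
p>n,\qquad q>n,\qquad p^2+q^2\le4n^2+1 .
\end{equation}
We also show that for these biranks extremality is the typical behaviour, as seen in \cite{LMS}.

Extremality of $\rho$ means that a certain linear system, built from the ranges of $\rho$ and of its partial transpose, has no solutions other than multiples of $\rho$. The last inequality in \eqref{main} says that there are enough equations for this to be possible. The equations are highly structured, however, and counting them can mislead: for $n=3$ the birank $(4,4)$ satisfies \eqref{main}, yet there are no entangled PPT states at all.

The first task is to gain control of a typical state. We do so by complexifying the rank conditions, which turns them into the ADHM equation of instanton theory \cite{ADHM,Don}. The solutions of this equation form an irreducible variety \cite{CB}. Properties of a typical state can therefore be tested on simple complex solutions, without any regard for positivity.

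The second task is to understand what an unwanted solution of the linear system could look like. Using ideas from the theory of quiver representations \cite{Sch}, we prove that for a typical state every solution has only scalar endomorphisms. This implies that it moves in a family of exactly the expected dimension.

Finally, we suppose that a typical state $\rho$ has an unwanted solution $\sigma$, and differentiate. As in the classical study of varieties swept out by linear spaces \cite{GH}, the deformations of the ranges of $\rho$ split according to the values of $\lambda$ at which $\sigma-\lambda\rho$ drops in birank. We estimate each piece, and adding the estimates gives a contradiction. The argument loses nothing, so it covers the biranks for which the upper bound is an equality.

The paper is laid out as follows. Section \ref{setup} fixes the notation, recalls why \eqref{main} is necessary and states our result precisely. Section \ref{adhm} relates states to ADHM data and disposes of the low biranks. In Section \ref{elements} we study the solutions of the linear system for a typical state, and in Section \ref{count} we complete the proof. Section \ref{conclusions} contains some consequences and open questions. Three calculations are deferred to the appendices.

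\section{Setting up the problem}\label{setup}

\subsection{Conventions for block matrices}\label{conventions}

By a block matrix we mean a linear map $G:\C^2\otimes\C^\alpha\to\C^2\otimes\C^\beta$. With respect to the standard basis $e_0,e_1$ of $\C^2$, the matrix and its partial transpose are
\begin{equation}
G=\begin{pmatrix}G_{00}&G_{01}\\G_{10}&G_{11}\end{pmatrix},\qquad
G^\Gamma=\begin{pmatrix}G_{00}&G_{10}\\G_{01}&G_{11}\end{pmatrix}.
\end{equation}
One has $(G^\dagger)^\Gamma=(G^\Gamma)^\dagger$ and $\Tr(XG)=\Tr(X^\Gamma G^\Gamma)$. The \emph{birank} of $G$ is $(\rk G,\rk G^\Gamma)$.

The \emph{column support} of $G$ is the sum of the ranges of its four blocks, and the \emph{row support} is the column support of $G^\dagger$. We say that $G$ is \emph{concise} if its supports are the whole of $\C^\beta$ and $\C^\alpha$. Any non-zero block matrix becomes concise, with the same birank, if these two spaces are replaced by the supports.

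The $2\beta\times2\alpha$ matrices of rank $m$ form a complex manifold of codimension $(2\alpha-m)(2\beta-m)$. Its conormal space at $G$ consists of the matrices $X$ with $XG=0$ and $GX=0$. We therefore call $G$ \emph{unobstructed} if the equations
\begin{equation}\label{obstruction}
XG=0,\qquad GX=0,\qquad X^\Gamma G^\Gamma=0,\qquad G^\Gamma X^\Gamma=0
\end{equation}
force $X=0$. In that case the two rank conditions which fix the birank are transverse at $G$. It is convenient to set
\begin{equation}
N_{00}=X_{11},\qquad N_{01}=-X_{01},\qquad N_{10}=-X_{10},\qquad N_{11}=X_{00}.
\end{equation}
Written out block by block, the four equations \eqref{obstruction} become
\begin{equation}\label{symmetric}
N_{ij}G_{kl}=N_{kj}G_{il}=N_{il}G_{kj},\qquad
G_{ij}N_{kl}=G_{kj}N_{il}=G_{il}N_{kj}.
\end{equation}
That is, both products are symmetric in their first indices and in their second indices.

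The Hermitian matrices are a real form of the space of complex matrices. Hence the Hermitian points of a constructible set of complex dimension $m$ form a semialgebraic set of real dimension at most $m$. We will use this fact repeatedly.

\subsection{Faces of the PPT cone and the rank bounds}\label{faces}

By a \emph{state} we mean a non-zero block matrix $\rho$ on $\C^2\otimes\C^n$ with $\rho\ge0$ and $\rho^\Gamma\ge0$. Thus all our states are PPT. We do not normalise the trace, so an extreme state is one which spans an extreme ray of the cone of states. A state has full local rank if it is concise.

Let $\rho$ have birank $(p,q)$, and write
\begin{equation}
D=\ran\rho,\qquad E=\ran\rho^\Gamma,\qquad
F=\{\sigma=\sigma^\dagger:\ \ran\sigma\subset D,\ \ran\sigma^\Gamma\subset E\}.
\end{equation}
A Hermitian matrix $\sigma$ belongs to $F$ exactly when $\rho\pm\varepsilon\sigma$ are states for small $\varepsilon$. So $F$ is the span of the smallest face containing $\rho$, and $\rho$ is extreme if and only if $f:=\dim F$ equals $1$. Since $F$ is the intersection of real subspaces of dimensions $p^2$ and $q^2$ in a space of dimension $4n^2$,
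\begin{equation}\label{chi}
f\ge\chi:=p^2+q^2-4n^2 .
\end{equation}
An extreme state therefore has $\chi\le1$. This is the bound of \cite{LMO}.

The lower bound comes from \cite{KCKL}, and we recall the argument. We call a state \emph{regular} if its kernel contains no non-zero product vector $e\otimes\xi$. By positivity $e\otimes\xi\in\ker\rho$ if and only if $\bar e\otimes\xi\in\ker\rho^\Gamma$, so $\rho$ is regular if and only if $\rho^\Gamma$ is.

A concise extreme state with $n\ge2$ is regular. Otherwise we may rotate the basis of $\C^2$ so that $e_0\otimes\xi\in\ker\rho$ for some $\xi\neq0$. Then $\rho_{00}$, $\rho_{10}$ and $\rho_{01}$ all annihilate $\xi$, so $\eta=\rho_{11}\xi$ is non-zero, and
\begin{equation}
e_1\otimes\eta=\rho(e_1\otimes\xi)=\rho^\Gamma(e_1\otimes\xi).
\end{equation}
The projector onto $e_1\otimes\eta$ is then an element of $F$ which is not a multiple of $\rho$.

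If $\rho$ is regular then $\rho_{00}$ is invertible, so in particular $\rho$ is concise. Multiplying on both sides by $1\otimes\rho_{00}^{-1/2}$ brings it to the form
\begin{equation}\label{normalform}
\rho=\begin{pmatrix}1&T\\T^\dagger&C\end{pmatrix},\qquad
\ker\rho=\{(-Tv,v):\ (C-T^\dagger T)v=0\}.
\end{equation}
A state of this form is regular if and only if no eigenvector of $T$ is annihilated by $C-T^\dagger T$. In particular $C\ne T^\dagger T$, which gives $p>n$. The same reasoning applied to $\rho^\Gamma$ gives $q>n$. Hence the conditions \eqref{main} are necessary.

\subsection{The space of regular states}\label{regular}

From now on we fix $n\ge4$ and a pair $(p,q)$ satisfying \eqref{main}. We write
\begin{equation}
r=(r_1,r_2)=(p-n,\,q-n),\qquad a=(a_1,a_2)=(n-r_1,\,n-r_2),\qquad t=r_1+r_2,\qquad d=n-t,
\end{equation}
and use the Euclidean norm and dot product for such pairs. Then $r_i\ge1$, $a_1+a_2=n+d$, and
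\begin{equation}
\chi=|r|^2-2nd=(r_1-d)^2+(r_2-d)^2-4d^2 .
\end{equation}
Since all these numbers are integers, the assumption $\chi\le1$ implies
\begin{equation}\label{dbounds}
d\ge1,\qquad r_1,r_2\le3d .
\end{equation}
We also set
\begin{equation}\label{Delta}
\Delta=4n^2-|a|^2=2n^2+2nt-|r|^2=2(a_1p+a_2q)+\chi .
\end{equation}

Let $\cS$ be the set of regular states of birank $(p,q)$. To see that it is not empty, define $w_0=0$ and $w_1,\dots,w_n\ge0$ by
\begin{equation}
w_k^2-w_{k-1}^2=\begin{cases}r_1&k\le r_2,\\-r_2&k>n-r_1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Then $w_1,\dots,w_{n-1}>0$ and $w_n=0$. In \eqref{normalform} take $T$ to be the weighted shift with $T_{k+1,k}=w_k$, and $C=\diag(\max(w_k^2,w_{k-1}^2))$. The matrices $C-T^\dagger T$ and $C-TT^\dagger$ are positive semidefinite of ranks $r_1$ and $r_2$. Up to scale the only eigenvector of $T$ is the last basis vector, and $C-T^\dagger T$ does not annihilate it. So this state lies in $\cS$.

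Every regular state is unobstructed. Indeed, for $G=\rho$ of the form \eqref{normalform}, equation \eqref{symmetric} gives
\begin{equation}
N_{ij}=N_{00}\rho_{ij}=\rho_{ij}N_{00},\qquad T^\dagger TN_{00}=\rho_{10}N_{01}=CN_{00}.
\end{equation}
The range of $N_{00}$ is thus invariant under $T$ and annihilated by $C-T^\dagger T$. By regularity it is zero, so $X=0$.

Positivity and regularity are open conditions among Hermitian matrices of fixed birank. It follows that $\cS$ is a real manifold of dimension $\Delta$. Writing $\Pi_1,\Pi_2$ for the orthogonal projections onto $D^\perp,E^\perp$, its tangent space is
\begin{equation}\label{tangent}
T_\rho\cS=\{Y=Y^\dagger:\ \Pi_1Y\Pi_1=0,\ \Pi_2Y^\Gamma\Pi_2=0\}.
\end{equation}

We can now state precisely what will be proved in the rest of the paper.
\begin{quote}\itshape
For $n\ge4$ and $(p,q)$ satisfying \eqref{main}, the states in $\cS$ which are not extreme form a semialgebraic subset of dimension less than $\Delta$.
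\end{quote}
In particular $\cS$ contains extreme states, so the conditions \eqref{main} are sufficient.

\section{States from ADHM data}\label{adhm}

\subsection{Complexifying the rank conditions}\label{complexify}

Let $\cV$ be the variety of complex block matrices $\tau$ on $\C^2\otimes\C^n$ which have birank $(p,q)$ and for which $h=\tau_{00}$ is invertible. It contains $\cS$. Any $\tau\in\cV$ can be written as
\begin{equation}\label{chart}
\tau=(1\otimes h)\begin{pmatrix}1&B_1\\B_2&C\end{pmatrix},\qquad
C-B_2B_1=I_1J_1,\qquad B_1B_2-C=I_2J_2,
\end{equation}
where $I_i$ is an $n\times r_i$ matrix, $J_i$ is an $r_i\times n$ matrix, and both have rank $r_i$. The factorisations are unique up to the action of $GL(r_1)\times GL(r_2)$. Let $I$ be the $n\times t$ matrix $(I_1,I_2)$, and let $J$ be the $t\times n$ matrix obtained by stacking $J_1$ and $J_2$. Eliminating $C$ leaves the complex ADHM equation
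\begin{equation}\label{ADHM}
[B_1,B_2]=IJ .
\end{equation}

Let $\cA$ be the set of all solutions of \eqref{ADHM}, with no conditions on the ranks of $I_i,J_i$. Since $t\ge2$, it is irreducible of dimension $n^2+2nt$. This is a special case of results of Crawley-Boevey \cite{CB}, and we include a proof in Appendix \ref{irreducible}. By \eqref{chart} and \eqref{Delta}, $\cV$ is irreducible of complex dimension $\Delta$.

We say that a property holds \emph{generically} if it holds on a non-empty Zariski open subset of $\cV$. The states in $\cS$ for which it fails then form a set of real dimension less than $\Delta$. By the irreducibility of $\cA$, a Zariski open condition on $(B_1,B_2,I,J)$ holds generically as soon as it holds for one solution of \eqref{ADHM}.

We need two such conditions. The first is that the $n\times2t$ matrix
\begin{equation}\label{Lambda}
\Lambda=(I_1,\ I_2,\ B_1I_1,\ B_2I_2)
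\end{equation}
has rank $\min(n,2t)$. It holds for $B_1=B_2=\diag(1,\dots,n)$, $I_{kl}=k^{2l-2}$ and $J=0$, because $\Lambda$ is then a Vandermonde matrix with its columns reordered. The second is that only scalars commute with both $B_1$ and $B_2$. It holds if $B_1=\diag(1,\dots,n)$ and all the entries of $B_2$ equal $1$. The commutator of these matrices has entries $k-l$ and so has rank $2\le t$, which means that they are part of a solution of \eqref{ADHM}.

\subsection{Matrices with prescribed ranges}\label{prescribed}

Let $\cG$ be the product of Grassmannians consisting of all pairs $(D,E)$ of subspaces of $\C^2\otimes\C^n$ with dimensions $p$ and $q$. For $(D,E)\in\cG$, let $P(D,E)$ be the space of quadruples $(v_{ij})$ of vectors in $\C^n$ such that
\begin{equation}
(v_{0j},v_{1j})\in D,\qquad (v_{i0},v_{i1})\in E,\qquad i,j=0,1 .
\end{equation}
A block matrix $G$ satisfies $\ran G\subset D$ and $\ran G^\Gamma\subset E$ if and only if $(G_{ij}\xi)\in P(D,E)$ for every vector $\xi$. Counting equations gives $\dim P(D,E)\ge2p+2q-4n=2t$.

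For the ranges of the matrix \eqref{chart} this space is easy to describe. After multiplication by $h^{-1}$, its elements are the quadruples with
\begin{equation}
v_{10}=B_2v_{00}+I_1c_1,\qquad v_{01}=B_1v_{00}+I_2c_2,\qquad v_{11}=B_2v_{01}+I_1c_3=B_1v_{10}+I_2c_4
\end{equation}
for some uniquely determined vectors $c_1,\dots,c_4$. So $P(D,E)$ is isomorphic to the space of solutions of
\begin{equation}\label{Pequation}
[B_1,B_2]v_{00}=\Lambda\,(c_3,\,-c_4,\,-c_1,\,c_2)^T .
\end{equation}
If $\Lambda$ is injective, an element of $P(D,E)$ is determined by $v_{00}$. If $\Lambda$ is surjective, $\dim P(D,E)=2t$.

\subsection{States of low birank}

Suppose that $2t\le n$, and let $\rho\in\cS$ be generic, so that $\Lambda$ is injective. Given $\sigma\in F$, put $A=h^{-1}\sigma_{00}$. For every $\xi$, the quadruples $(\sigma_{ij}\xi)$ and $(\rho_{ij}A\xi)$ lie in $P(D,E)$ and have the same $00$ component. Hence $\sigma_{ij}=\rho_{ij}A$. Since $\sigma$ and $\rho$ are Hermitian, also $\sigma_{ij}=A^\dagger\rho_{ij}$. This gives $hA=A^\dagger h$ and
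\begin{equation}
hB_iA=A^\dagger hB_i=hAB_i,\qquad i=1,2 .
\end{equation}
So $A$ commutes with $B_1$ and $B_2$ and is a scalar. Therefore $\rho$ is extreme, and our result holds when $2t\le n$.

\subsection{The ranges of a generic state}\label{dominance}

From now on we assume that $2t>n$. As $n\ge4$, this implies $t\ge3$.

Let $\cG_0\subset\cG$ be the Zariski open set on which $\dim P(D,E)=2t$. The triples $(D,E,\tau)$ with $(D,E)\in\cG_0$, $\ran\tau\subset D$ and $\ran\tau^\Gamma\subset E$, where $\tau$ is a block matrix on $\C^2\otimes\C^n$, form a vector bundle over $\cG_0$. Let $\cB$ be the open subset of this bundle on which $\tau$ has birank exactly $(p,q)$. A point of $\cB$ is determined by $\tau$.

Generically $\Lambda$ is surjective, so $\cV$ and $\cB$ have a non-empty Zariski open subset in common. It follows that the map
\begin{equation}
\cV\to\cG,\qquad\tau\mapsto(\ran\tau,\ran\tau^\Gamma)
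\end{equation}
is dominant. In other words, \emph{the ranges $(D,E)$ of a generic state avoid any given proper algebraic subset of $\cG$.}

\section{The elements of a generic face}\label{elements}

The aim of this section is to show that, for generic $\rho$, every non-zero element of $F$ has large support and is unobstructed on its support. It is convenient to work with the complexification
\begin{equation}
F_\C=\{G:\ \ran G,\ \ran G^\dagger\subset D,\quad\ran G^\Gamma,\ \ran (G^\dagger)^\Gamma\subset E\},
\end{equation}
which is closed under taking adjoints. For non-zero $G\in F_\C$ we write $\alpha$ and $\beta$ for the dimensions of its row and column supports, and regard $G$ as a concise block matrix.

\subsection{Bricks}\label{bricks}

An \emph{endomorphism} of a concise block matrix $G$ is a pair $(A,A')$ of square matrices with $AG_{ij}=G_{ij}A'$ for all $i,j$. The endomorphisms form an algebra. As is usual for quiver representations, we call $G$ a \emph{brick} if this algebra consists of the multiples of $(1,1)$.

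Suppose that $G\in F_\C$ is not a brick. Then it has a non-zero endomorphism $(A,A')$ which either squares to zero or is an idempotent other than $(1,1)$. Replacing an idempotent by its complement if necessary, in both cases $\rk A+\rk A'\le(\alpha+\beta)/2$. The matrix
\begin{equation}
G'=(1\otimes A)G=G(1\otimes A')
\end{equation}
is non-zero because $G$ is concise, and the two expressions for it show that it lies in $F_\C$. Its supports have dimensions $\alpha'=\rk A'$ and $\beta'=\rk A$, so
\begin{equation}\label{halving}
\alpha'+\beta'\le\tfrac12(\alpha+\beta).
\end{equation}

We claim that \emph{a concise brick with $(\alpha,\beta)\ne(1,1)$ is unobstructed.} This is a matrix version of the familiar fact that simple sheaves on a quadric surface have unobstructed deformations. To prove it, let $N_{ij}$ solve \eqref{symmetric}. Using the symmetries three times gives, for all values of the indices,
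\begin{equation}
G_{\mu\nu}N_{ij}G_{kl}=G_{\mu\nu}N_{kl}G_{ij}=G_{kl}N_{\mu\nu}G_{ij}=G_{kl}N_{ij}G_{\mu\nu}.
\end{equation}
So each pair $(G_{\mu\nu}N_{ij},\,N_{ij}G_{\mu\nu})$ is an endomorphism, and hence a scalar. If all these scalars vanish then every $N_{ij}$ is zero, because $G$ is concise. If one of them does not vanish then $\alpha=\beta$, the corresponding $N_{ij}$ is invertible, and every block of $G$ is a multiple of $N_{ij}^{-1}$. In that case $(A,N_{ij}AN_{ij}^{-1})$ is an endomorphism for every $A$, which forces $\alpha=\beta=1$. This proves the claim.

We can therefore count bricks. Write $\alpha=\beta+k$, write the birank as $(\beta+u_1,\beta+u_2)$, and set
\begin{equation}\label{Mdef}
u=(u_1,u_2),\qquad s=u_1+u_2,\qquad M=2\beta s-|u|^2=\sum_{i=1}^2u_i(2\beta-u_i).
\end{equation}
The integers $u_i$ are at most $\beta$, but may be negative. For $(\alpha,\beta)\ne(1,1)$ the concise bricks with these invariants, if there are any, form a complex manifold of dimension
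\begin{equation}\label{brickdim}
4\alpha\beta-\sum_{i=1}^2(\beta-u_i)(\beta+2k-u_i)=2\beta^2+M+2ks .
\end{equation}
The group $GL(\beta)\times GL(\alpha)$ acts on this manifold with orbits of dimension $\alpha^2+\beta^2-1$. Comparing with \eqref{brickdim} gives
\begin{equation}\label{orbit}
M\ge k^2+2k(\beta-s)-1 .
\end{equation}
For later use we also record the identity
\begin{equation}\label{square}
2(\beta d+a\cdot u)=\frac n\beta\,(M+W)-\frac\beta n\,\chi,\qquad W=\Big|u-\frac\beta n\,r\Big|^2,
\end{equation}
which follows by expanding $W$ and using $\chi=|r|^2-2nd$.

\subsection{Excluding elements of small support}\label{small}

We claim that, \emph{for generic $\rho$, every non-zero $G\in F_\C$ has $\alpha+\beta>n$.}

Suppose that this fails for some $\rho$, and choose a non-zero $G\in F_\C$ with $\alpha+\beta$ as small as possible. By \eqref{halving} it is a brick. Replacing $G$ by $G^\dagger$ if necessary, we have $k\ge0$ and $\beta\le n/2$. We show in Appendix \ref{products} that the case $\alpha=\beta=1$ does not occur generically. There are finitely many other possibilities for $(\beta,k,u)$, and we rule out each of them by counting the pairs $(D,E)$ which contain the ranges of such a brick. The method is that used by Schofield \cite{Sch} to study subrepresentations of general quiver representations.

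Requiring $D$ and $E$ to contain given subspaces of dimensions $\beta+u_1$ and $\beta+u_2$ is a condition of codimension
\begin{equation}\label{codim}
a_1(\beta+u_1)+a_2(\beta+u_2)=\beta(n+d)+a\cdot u
\end{equation}
in $\cG$. We can bound the number of parameters for the subspaces $\ran G$ and $\ran G^\Gamma$ in two ways. In both we begin by choosing the column support $V\subset\C^n$, which takes $\beta(n-\beta)$ parameters. We may then choose two arbitrary subspaces of $\C^2\otimes V$ of the right dimensions, which takes $2\beta^2-|u|^2$ more. Alternatively we may choose the brick itself, up to the free action of $GL(\alpha)$, which does not change its ranges. By \eqref{brickdim} this takes $2\beta^2+M+2ks-\alpha^2$ more.

If the resulting pairs are dense in $\cG$, both totals must be at least \eqref{codim}. In terms of the integer
\begin{equation}\label{Theta}
\Theta=\beta d+a\cdot u-M,
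\end{equation}
these two conditions read
\begin{equation}\label{twocounts}
\Theta\le\beta(\beta-2s),\qquad\Theta\le-k^2-2k(\beta-s).
\end{equation}
In Appendix \ref{inequalities} we check that \eqref{orbit} and \eqref{twocounts} have no common solution with $k\ge0$ and $1\le\beta\le n/2$. So the pairs in question lie in a proper algebraic subset of $\cG$. By Section \ref{dominance} the ranges of a generic state avoid this subset, and the claim follows.

Now let $\rho$ be generic and let $\tau\in F$ be non-zero. As $\tau$ is Hermitian its two supports coincide, so $k=0$. The claim gives $\beta>n/2$. It also shows that $\tau$ is a brick, since otherwise \eqref{halving} would produce an element with $\alpha'+\beta'\le\beta\le n$. In summary, using \eqref{orbit},
\begin{equation}\label{summary}
\text{every non-zero $\tau\in F$ is a brick with $\beta>n/2$ and $M\ge-1$.}
\end{equation}

\section{Computing the dimension of the face}\label{count}

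We are now ready to finish the proof. The states in $\cS$ with a given value of $f$ form a semialgebraic set. If the non-extreme states had dimension $\Delta$, there would therefore be a non-empty open subset of $\cS$ on which \eqref{summary} holds and $f$ takes a constant value $f\ge2$. We assume this and derive a contradiction.

\subsection{Splitting the deformations of the ranges}

Over our open set the pairs $(\rho,\sigma)$ with $\sigma\in F$ form a smooth real vector bundle $\cF$, of total dimension $\Delta+f$. For such a pair define
\begin{equation}
K_1=\rho^{+}\sigma,\qquad K_2=(\rho^\Gamma)^{+}\sigma^\Gamma,
\end{equation}
where ${}^+$ denotes the pseudoinverse. These operators vanish on $D^\perp$ and $E^\perp$ respectively, and we write $K=K_1\oplus K_2$ for the operator they induce on $D\oplus E$. It is self-adjoint for the inner product defined by $\rho\oplus\rho^\Gamma$, so it is diagonalisable with real eigenvalues. If $\lambda$ is an eigenvalue with multiplicities $\delta=(\delta_1,\delta_2)$ on $D$ and $E$, then
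\begin{equation}
\tau_\lambda=\sigma-\lambda\rho
\end{equation}
is an element of $F$ of birank $(p-\delta_1,q-\delta_2)$.

The first-order motion of the ranges of $\rho$ is recorded by the real linear map
\begin{equation}
b:T_\rho\cS\to H=\operatorname{Hom}(D,D^\perp)\oplus\operatorname{Hom}(E,E^\perp),\qquad
b(Y)=\big(\Pi_1Y|_D,\ \Pi_2Y^\Gamma|_E\big).
\end{equation}
By \eqref{tangent} its kernel is $F$, so its image $L$ has real dimension $\Delta-f$. By \eqref{Delta}, $H$ has real dimension $\Delta-\chi$. Hence $L$ has codimension $f-\chi$ in $H$.

The operator $K$ acts on $H$ by composition on the right. We claim that this action preserves $L$. Any element of $T_\rho\cS$ is the velocity $\dot\rho$ of a curve in $\cF$ through $(\rho,\sigma)$. Differentiating $\sigma=\rho K_1$ along the curve and using $\Pi_1\rho=0$ gives $\Pi_1\dot\sigma=\Pi_1\dot\rho\,K_1$. In the same way $\Pi_2\dot\sigma^\Gamma=\Pi_2\dot\rho^\Gamma K_2$. Therefore $\dot\sigma$ also belongs to $T_\rho\cS$, and
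\begin{equation}\label{key}
b(\dot\sigma)=b(\dot\rho)K ,
\end{equation}
which proves the claim.

Let $H_\lambda$ be the $\lambda$-eigenspace of $K$ in $H$. It has real dimension $2a\cdot\delta$. Since $L$ is invariant, it is the direct sum of the spaces $L_\lambda=L\cap H_\lambda$. Consequently
\begin{equation}\label{sum}
f-\chi=\sum_\lambda\kappa_\lambda,\qquad\kappa_\lambda=2a\cdot\delta-\dim L_\lambda ,
\end{equation}
where the sum runs over the distinct eigenvalues of $K$.

\subsection{The contribution of one eigenvalue}

To estimate $\kappa_\lambda$ we let $(\rho,\sigma)$ vary. As $f\ge2$, we may restrict to an open subset of $\cF$ on which $\sigma$ is not a multiple of $\rho$, so that every $\tau_\lambda$ is non-zero. We shrink it so that the number of distinct eigenvalues of $K$ is constant. Locally the eigenvalues are then smooth functions with constant multiplicities. Shrinking once more, we may assume that the support of each $\tau_\lambda$ has constant dimension.

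Fix an eigenvalue $\lambda$. Let $\beta,u,M,W$ be the invariants of $\tau_\lambda$ defined in Section \ref{bricks}, and put $j=n-\beta$. By \eqref{summary}, the smooth map $(\rho,\sigma)\mapsto\tau_\lambda$ takes values in the set of Hermitian bricks with these invariants. Choosing first the support and then the brick, and using \eqref{brickdim} with $k=0$, we see that this set has real dimension at most
\begin{equation}\label{rankbound}
2\beta(n-\beta)+2\beta^2+M=2n\beta+M .
\end{equation}
This bounds the rank of the differential of the map.

On the other hand, suppose that a tangent vector $(\dot\rho,\dot\sigma)$ to $\cF$ is in the kernel of the differential. Then $\dot\sigma=\lambda\dot\rho+\dot\lambda\rho$. Since $b(\rho)=0$, equation \eqref{key} gives $b(\dot\rho)K=\lambda\,b(\dot\rho)$, that is $b(\dot\rho)\in L_\lambda$. So $\dot\rho$ lies in a space of dimension $\dim L_\lambda+f$, and it determines $\dot\sigma$ up to a multiple of $\rho$. The kernel thus has dimension at most $\dim L_\lambda+f+1$. Adding this to \eqref{rankbound} and comparing with $\dim\cF=\Delta+f$, we obtain
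\begin{equation}
\dim L_\lambda\ge\Delta-1-2n\beta-M .
\end{equation}

We have $\delta=(p-\beta-u_1,\,q-\beta-u_2)$, so by \eqref{Delta} and \eqref{codim}
\begin{equation}
2a\cdot\delta=\Delta-\chi-2n\beta-2(\beta d+a\cdot u).
\end{equation}
Substituting in \eqref{sum} and using \eqref{square} gives
\begin{equation}\label{kappa1}
\kappa_\lambda\le1-\chi+M-2(\beta d+a\cdot u)=-\frac jn\,\chi+1-\frac{jM+nW}{\beta}.
\end{equation}

We claim that $jM+nW\ge\beta$. There are four cases.
\begin{itemize}
\item If $j=0$ then $\beta=n$ and $W=|\delta|^2\ge1$.
\item If some $u_i$ is negative then $W\ge1$. Since $M\ge-1$, we get $jM+nW\ge n-j=\beta$.
\item If $u=0$ then $M=0$ and $nW=\beta^2|r|^2/n\ge2\beta^2/n$, which exceeds $\beta$ because $\beta>n/2$.
\item Otherwise $j\ge1$, $u\ne0$ and $0\le u_i\le\beta$. Then \eqref{Mdef} gives $M\ge\beta$.
\end{itemize}
Hence \eqref{kappa1} simplifies to
\begin{equation}\label{kappa2}
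\kappa_\lambda\le-\frac{j_\lambda}{n}\,\chi ,
\end{equation}
where we have restored the dependence of $j$ on the eigenvalue.

\subsection{Summing over the eigenvalues}

The orthogonal complement of the support of $\tau_\lambda$ has dimension $j_\lambda$, and its elements satisfy $\sigma_{00}\xi=\lambda\rho_{00}\xi$. For different $\lambda$ these subspaces lie in different eigenspaces of $\rho_{00}^{-1}\sigma_{00}$, so $\sum_\lambda j_\lambda\le n$. Combining \eqref{sum} and \eqref{kappa2}, and recalling that $\chi\le1$, we arrive at
\begin{equation}
f\le\chi\Big(1-\frac1n\sum_\lambda j_\lambda\Big)\le1 .
\end{equation}
This contradicts $f\ge2$. The non-extreme states therefore form a subset of $\cS$ of dimension less than $\Delta$, and the result stated in Section \ref{regular} is proved.

\section{Conclusions}\label{conclusions}

We have determined the biranks of the extreme PPT states of every qubit--qudit system. Apart from pure product states, an extreme state has a support of some dimension $n\ge4$, and the biranks which occur for that support are exactly those in \eqref{main}. For each of them the extreme states of unit trace form a manifold of dimension $4n^2-(2n-p)^2-(2n-q)^2-1$.

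In particular, for $n\ge4$ the largest rank of an extreme state on $\C^2\otimes\C^n$ is $\lfloor\sqrt{3n^2-2n}\rfloor$, and the largest rank with $p=q$ is $\lfloor\sqrt2\,n\rfloor$. Up to the exchange of $p$ and $q$, the maximal biranks are $(5,6)$ for $n=4$, $(6,8)$ and $(7,7)$ for $n=5$, and $(8,9)$ for $n=6$. These are the values found numerically in \cite{LMO}.

Our proof is a dimension count, and it does not single out particular extreme states. It would be useful to have explicit families close to the upper bound. We have also not treated the biranks with $\chi>1$, for which the data of \cite{LMS} suggest that \eqref{chi} is typically an equality.

For a state in the form \eqref{normalform}, equation \eqref{ADHM} reduces to $[T,T^\dagger]=J_1^\dagger J_1-J_2^\dagger J_2$. When $r_1=r_2=1$ this has the form of the equation that Braam--Austin obtained for circle-invariant instantons corresponding to hyperbolic monopoles of mass $\tfrac12$ \cite{BA}. One may ask what the geometry of monopoles, for example their spectral curves, says about the entanglement of the associated states.

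The main remaining question is the analogous classification on $\C^m\otimes\C^n$ with $m,n\ge3$. The splitting \eqref{sum} is available near any unobstructed state in any dimensions. However, our proofs that $\cV$ is irreducible and that bricks are unobstructed both rely on one of the two systems being a qubit, and substitutes for these steps would be needed.

\appendix

\section{Irreducibility of the ADHM variety}\label{irreducible}

Here we show that $\cA$ is irreducible of dimension $n^2+2nt$ when $t\ge2$, following the method of \cite{CB}. It is cut out by $n^2$ equations in $2n^2+2nt$ unknowns, so each of its components has dimension at least $n^2+2nt$.

For fixed $(B_1,I)$, equation \eqref{ADHM} is linear in $(B_2,J)$. The trace pairing identifies the dual of the cokernel of $(B_2,J)\mapsto[B_1,B_2]-IJ$ with
\begin{equation}\label{coker}
\{Z:\ [Z,B_1]=0,\ ZI=0\}.
\end{equation}
So the fibre of $\cA$ over $(B_1,I)$ has dimension $nt$ plus the dimension of \eqref{coker}. Over the open set where \eqref{coker} is zero, $\cA$ is a vector bundle of total dimension $n^2+2nt$. It is enough to show that the rest of $\cA$ has smaller dimension.

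The dimension of the rest is $nt$ plus the dimension of the set of triples $(Z,B_1,I)$ in which $Z$ is a non-zero element of \eqref{coker}. We count these triples by choosing $Z$ first. Fix its rank $m\ge1$ and its Jordan type, and let $z$ be the dimension of its centraliser. There are at most $m$ parameters for the non-zero eigenvalues, and $n^2-z$ for $Z$ within its conjugacy class. There are then $z$ parameters for $B_1$ and $t(n-m)$ for $I$. The total is at most
\begin{equation}
n^2+nt-(t-1)m<n^2+nt,
\end{equation}
as required.

\section{Elements with one-dimensional supports}\label{products}

In this appendix $2t>n$, so that $3\le t\le n-1$. A block matrix with $\alpha=\beta=1$ has the form $G=g\otimes\xi\eta^\dagger$, where $g$ is a non-zero $2\times2$ matrix and $\xi,\eta\in\C^n$ are non-zero. We say that $\tau\in\cB$ \emph{contains} $G$ if the column and row spaces of $G$ and $G^\Gamma$ lie in those of $\tau$ and $\tau^\Gamma$ respectively. For a state this means that $G\in F_\C$. We will show that a generic $\tau$ contains no such matrix.

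If $g$ is invertible it can be replaced by any other non-zero matrix, so we may assume that $g$ has rank one. Up to scale such matrices form a two-dimensional family. Let $\cZ_g\subset\cB$ be the closed subset of matrices $\tau$ which contain $g\otimes\xi\eta^\dagger$ for some $\xi,\eta$. It suffices to show that each $\cZ_g$ has codimension at least $3$. The group $GL(2)\times GL(2)$ acts on $\cB$ by left and right multiplication on the factor $\C^2$, and it permutes the sets $\cZ_g$ transitively. So we may take $g=e_1e_1^\dagger$.

Let $\cQ\subset\cG$ be the variety of pairs such that $e_1\otimes\xi\in D\cap E$ for some $\xi\ne0$. It is irreducible, and its codimension is at least
\begin{equation}
a_1+a_2-(n-1)=d+1\ge2 .
\end{equation}
The part of $\cB$ lying over $\cQ$ is an open subset of a vector bundle over $\cQ\cap\cG_0$. So it is irreducible of codimension at least $2$, and it contains $\cZ_g$. It remains to find one point of it which is not in $\cZ_g$.

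For the matrix \eqref{chart} with $h=1$, the vector $e_1\otimes\xi$ lies in both ranges if and only if $\xi\in\ran I_1\cap\ran I_2$. Likewise $(e_1\otimes\eta)^\dagger$ lies in both row spaces if and only if $\eta^\dagger$ lies in the row spaces of both $J_1$ and $J_2$. We therefore need a solution of \eqref{ADHM} in which $I_1$ and $I_2$ are injective and have a common column, $\Lambda$ is surjective, and $J$ has rank $t$.

Let $\nu_m$ be the column vector $(1^m,2^m,\dots,n^m)^T$, and take
\begin{equation}
B_1=\diag(1,\dots,n),\qquad I_1=(\nu_0,\nu_2,\dots,\nu_{2r_1-2}),\qquad I_2=(\nu_0,\nu_{-2},\dots,\nu_{2-2r_2}).
\end{equation}
Let $I'$ be the $n\times(t-1)$ matrix obtained from $I$ by deleting the second copy of $\nu_0$. Its first $t-1$ rows form a matrix $R$ which is invertible, being a Vandermonde matrix up to rescaling rows and reordering columns. As $t-1\ge2$, there is a permutation matrix $\Sigma$ of size $t-1$ with zero diagonal. The $(t-1)\times n$ matrix $J'=(R^{-1}\Sigma,\,0)$ has rank $t-1$, and $I'J'$ has zero diagonal. Hence $I'J'=[B_1,Y]$ for some $Y$, and
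\begin{equation}
B_2=B_1^{-1}+\varepsilon Y\qquad\text{satisfies}\qquad[B_1,B_2]=\varepsilon I'J' .
\end{equation}
At $\varepsilon=0$ the columns of $\Lambda$ include $\nu_m$ for $1-2r_2\le m\le2r_1-1$. These are $2t-1\ge n$ consecutive exponents, so $\Lambda$ is surjective, and it remains so for small $\varepsilon\ne0$.

Finally, choose a row vector $\phi$ outside the row space of $J'$. Let $\psi$ be the row of $\varepsilon J'$ which multiplies $\nu_0$. We form $J$ from $\varepsilon J'$ by replacing $\psi$ with the two rows $\psi-\phi$ and $\phi$, one for each copy of $\nu_0$ in $I$. Then $IJ=\varepsilon I'J'$ and $J$ has rank $t$, which gives the solution we need.

\section{The inequalities for small bricks}\label{inequalities}

Suppose that \eqref{orbit} and \eqref{twocounts} hold for some integers $k\ge0$, $1\le\beta\le n/2$ and $u_i\le\beta$. If $s>\beta$ then both $u_i$ are positive, so $M>0$, and the first inequality in \eqref{twocounts} gives $\Theta<0$. If $s\le\beta$ then \eqref{orbit} gives $M\ge-1$, and the second inequality in \eqref{twocounts} gives $\Theta\le0$. So in all cases
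\begin{equation}
M\ge-1,\qquad\Theta\le0 .
\end{equation}

Assume first that $M\ge0$. By \eqref{square} and \eqref{Theta}, and since $\beta\le n/2$ and $\chi\le1$,
\begin{equation}\label{Thetabound}
2\Theta=\Big(\frac n\beta-2\Big)M+\frac n\beta\,W-\frac\beta n\,\chi\ \ge\ \frac n\beta\,W-\frac\beta n\,\chi\ \ge\ -\frac12 .
\end{equation}
As $\Theta$ is an integer, $\Theta=0$. The first inequality in \eqref{twocounts} then gives $2s\le\beta$, while \eqref{Thetabound} gives
\begin{equation}
\Big|r-\frac n\beta\,u\Big|^2=\frac{n^2}{\beta^2}\,W\le\chi\le1 .
\end{equation}
In particular $\chi\ge0$. Adding the two components shows that $t\le ns/\beta+\sqrt2\le n/2+\sqrt2$, and so $2t\le n+2$. Since $r_1,r_2\ge1$, we obtain
\begin{equation}
\chi=|r|^2-2nd\le(t-1)^2+1-2n(n-t)\le\frac{n^2}{4}+1-n(n-2).
\end{equation}
The right hand side is negative for $n\ge4$, which is a contradiction.

Assume instead that $M=-1$, that is $|u|^2=2\beta s+1$. Then $s$ is non-negative and odd, so $s\ge1$. By \eqref{Mdef} one of the $u_i$ is negative, and by symmetry we may take $u=(-l,\,s+l)$ with $l\ge1$. Substituting $2\beta s=l^2+(s+l)^2-1$ gives
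\begin{equation}
2s(\beta+s-3l)=s^2+2(s-l)^2-1\ge0,
\end{equation}
so $\beta+s\ge3l$. Using $a=(d+r_2,\,d+r_1)$ and the bound $r_2\le3d$ from \eqref{dbounds}, we find
\begin{equation}
\Theta=d(\beta+s)-lr_2+(s+l)r_1+1\ge1 .
\end{equation}
This contradicts $\Theta\le0$. Hence \eqref{orbit} and \eqref{twocounts} have no common solution.

\end{document}
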